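\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Affine minorants and $C^1$ convex extensions of $1$-jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Azagra and Mudarra which characterizes the $1$-jets on an arbitrary subset of $\R^n$ that have a $C^1$ convex extension with prescribed directions of coercivity. The extension is obtained by raising each affine minorant of a nonsmooth extension by an explicit amount and taking the supremum. The proof uses neither Whitney's theorems, nor partitions of unity, nor the regularity of convex envelopes. For bounded gradients the same formula gives the sharp Lipschitz constant, recently obtained by Mudarra.
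\end{abstract}

\maketitle

\section{Introduction and main results}

Our subject is the convex version of Whitney's extension problem for first order data.

\begin{problem}\label{problem}
Let $E\subset\R^n$ be nonempty, and let $f:E\to\R$, $G:E\to\R^n$. When is the jet $(f,G)$ the restriction to $E$ of $(F,\nabla F)$ for some convex $F\in C^1(\R^n)$?
\end{problem}

Azagra and Mudarra answered this question for compact sets in \cite{AM17} and for arbitrary sets in \cite{AM19}. Our purpose is to give a simpler proof of their general theorem. That theorem also prescribes the global shape of $F$, so we first recall how this shape is described.

We write $P_X$ for the orthogonal projection onto a subspace $X$. A function $c:X\to\R$ is \emph{essentially coercive} if $c(x)-\lambda(x)\to+\infty$ as $|x|\to\infty$ for some linear function $\lambda$. The following decomposition comes from \cite[Lemma 4.2]{A13} and \cite[Theorem 1.11]{AM19}; for the description of $X_u$ compare \cite[Section 2]{M26}. We will reprove it.

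\begin{theorem}\label{decomposition}
Each convex $u:\R^n\to\R$ has a unique representation $u=c\circ P_{X_u}+\langle v,\cdot\rangle$, with $X_u$ a linear subspace, $c:X_u\to\R$ essentially coercive and $v\in X_u^\perp$. If $u$ is the supremum of a family $\A$ of affine functions, then
\begin{equation}\label{Xu}
X_u=\spn\{\nabla a-\nabla b: a,b\in\A\}.
\end{equation}
\end{theorem}

Given a jet $(f,G)$ on $E$, put
$$
T_y(x)=f(y)+\langle G(y),x-y\rangle\quad (y\in E),\qquad Y=\spn\{G(x)-G(y):x,y\in E\}.
$$
We use the conventions $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. Here is the main theorem of \cite{AM19}, which is Theorem 1.13 there.

\begin{theorem}[Azagra--Mudarra]\label{main}
Let $(f,G)$ be a jet on a nonempty set $E\subset\R^n$, let $X$ be a linear subspace of $\R^n$, and let $P=P_X$. The jet has a convex extension $F\in C^1(\R^n)$ with $X_F=X$ if and only if the five conditions below hold.
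\begin{itemize}
\item[$(i)$] $G$ is continuous, and $T_y\le f$ on $E$ for each $y\in E$.
\item[$(ii)$] If $y_i\in E$ and $|G(y_i)|\to\infty$, then $-T_{y_i}(0)/|G(y_i)|\to+\infty$.
\item[$(iii)$] $Y\subseteq X$.
\item[$(iv)$] If $r:=\dim X-\dim Y>0$, there are $p_1,\dots,p_r\in\R^n\setminus\overline E$ and affine functions $b_j=\beta_j+\langle w_j,\cdot-p_j\rangle$, $1\le j\le r$, such that for all $j$ and all $N\in\N$:
\begin{itemize}
\item[(a)] the differences of elements of $G(E)\cup\{w_1,\dots,w_r\}$ span $X$;
\item[(b)] $\beta_j>b_k(p_j)$ for every $k\ne j$;
\item[(c)] $\beta_j>\sup\{T_z(p_j):z\in E,\ |G(z)|\le N\}$;
\item[(d)] $\inf\{f(x)-b_j(x):x\in E,\ |Px|\le N\}>0$.
\end{itemize}
\item[$(v)$] If $x_i,z_i\in E$, the sequences $(Px_i)$ and $(G(z_i))$ are bounded, and $f(x_i)-T_{z_i}(x_i)\to0$, then $G(x_i)-G(z_i)\to0$.
\end{itemize}
\end{theorem}

Letting $X$ vary, one obtains the solution of Problem \ref{problem} stated in \cite[Theorem 1.8]{AM19}. For Lipschitz extensions, condition $(iv)$ takes a geometric form. In the next statement the equivalence is \cite[Theorem 1.14]{AM19}, and the sharp constant is due to Mudarra \cite[Theorem 1.1]{M26}.

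\begin{theorem}[Azagra--Mudarra; Mudarra]\label{lipschitz}
In the setting of Theorem \ref{main}, the jet has a Lipschitz convex extension $F\in C^1(\R^n)$ with $X_F=X$ if and only if $L:=\sup_E|G|$ is finite, conditions $(i)$, $(iii)$, $(v)$ hold, and so does the following one.
\begin{itemize}
\item[$(iv')$] If $r:=\dim X-\dim Y>0$, there are $\varepsilon\in(0,1)$, points $q_1,\dots,q_r$, and linearly independent unit vectors $e_1,\dots,e_r\in X\cap Y^\perp$ such that $\overline E$ meets none of the cones
$$
V_j=\{x\in\R^n:\varepsilon\langle e_j,x-q_j\rangle\ge|P_Y(x-q_j)|\}.
$$
\end{itemize}
If $G$ is nonconstant or $X=Y$, one can have $\lip(F)=L$. In the remaining case one can have $\lip(F)\le L+\eta$ for any given $\eta>0$.
\end{theorem}

This contains the estimate $\lip(F)\le C(n)L$ of \cite{AM19}, except when $G\equiv0$ and $X\neq\{0\}$, in which case no such estimate is possible.

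The proof of sufficiency in \cite{AM19} starts from the smallest convex extension of an enlarged jet, reduces it to a coercive function on $X$, and shows that this function is differentiable on the closure of the projected data set. Whitney's extension and approximation theorems \cite{W} then produce a differentiable, nonconvex majorant, whose convex envelope is $C^1$ by a theorem of Kirchheim and Kristensen \cite{KK}. The proof in \cite{M26} refines this construction and adds an infimal convolution. Under further hypotheses Whitney's theorems can be avoided: see \cite{AM20} for bounded data, and \cite[Theorem 2.4]{A22} for closed $E$ and $Y=\R^n$, where suitable differentiable majorants are assumed to exist. Both of these arguments still use convex envelopes. See also \cite{DM} for the sharp constant on compact sets.

We replace all of these steps by one formula. Closures of families of affine functions are taken in the $(n+1)$-dimensional space of all affine functions on $\R^n$.

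\begin{theorem}\label{formula}
Let $\A$ be a nonempty family of affine functions whose supremum $h$ is finite on $\R^n$, let $P=P_{X_h}$, and let $E\subset\R^n$ be nonempty. Suppose that, for all distinct $a,b\in\overline\A$ and all $N\in\N$,
\begin{equation}\tag{$S$}\label{S}
\inf\Big\{h(y)-\frac{a(y)+b(y)}2: y\in E,\ |Py|\le N\Big\}>0.
\end{equation}
Let $\M$ be the set of all affine functions $\ell\le h$, and define
\begin{equation}\label{F}
g(\ell)=\inf_E\,(h-\ell),\qquad s(\ell)=2-\int_{[0,1]^n}e^{\ell-h},\qquad
F(x)=\sup_{\ell\in\M}\Big\{\ell(x)+\frac{g(\ell)s(\ell)}{g(\ell)+s(\ell)}\Big\}.
\end{equation}
Then $F$ is convex and of class $C^1$, $F=h$ on $E$, and $X_F=X_h$. Moreover, $\nabla F$ takes its values in the closed convex hull of $\{\nabla a:a\in\A\}$.
\end{theorem}

The number $g(\ell)$ is the height by which $\ell$ can be raised without exceeding the data on $E$. We raise $\ell$ by a little less, in a way that is strictly concave in $\ell$ wherever $g(\ell)>0$. As a result, $F$ can have a corner only at a corner of $h$ where $F=h$. Condition \eqref{S} guarantees that $F>h$ at every corner of $h$.

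The principle behind this is the classical duality between smoothness and strict convexity \cite[Section 26]{R}, used for instance by Klee \cite{K} and Asplund \cite{As} to smooth convex sets and norms. The quotient in \eqref{F} is the parallel sum of $g$ and $s$; see \cite{AD}. To our knowledge, formula \eqref{F} is new. From \cite{AM19} we keep the choice of $h$, the treatment of $(ii)$ (a condition which goes back to \cite{SS}), the choice of the points $p_j$, and the idea of obtaining additional affine functions from the cones. The use of a mean of gradients to gain room for the sharp constant is taken from \cite{M26}.

The only results we quote are the following ones \cite[Sections 10, 23 and 25]{R}. A convex function $\R^n\to\R$ is continuous and has a subgradient at every point. It is differentiable exactly where the subgradient is unique, and it is $C^1$ if it is differentiable everywhere.

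\section{Proof of Theorem \ref{decomposition}}

\begin{lemma}\label{coercive}
Let $\A$ be a nonempty family of affine functions with finite supremum $u$, let $X$ be the right-hand side of \eqref{Xu}, and let $P=P_X$.
\begin{enumerate}
\item For $a,b\in\overline\A$, the functions $a-b$ and $u-a$ depend on $x$ only through $Px$.
\item There are $\alpha>0$, $\beta\in\R$ and an affine function $\ell_*\le u$, which is the mean of $\dim X+1$ members of $\A$ with distinct gradients, such that
$$
u(x)-\ell_*(x)\ge\alpha|Px|-\beta\quad\text{for all }x\in\R^n.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\nabla a-\nabla b\in X$ and $u-a=\sup_{b\in\A}(b-a)$. For (2), choose $a_0,\dots,a_d\in\A$ so that the vectors $\nabla a_k-\nabla a_0$, $k\ge1$, form a basis of $X$, and let $\ell_*$ be the mean of $a_0,\dots,a_d$. The vectors $\nabla a_k-\nabla\ell_*$ span $X$ and have sum zero. Hence $\max_k\langle\nabla a_k-\nabla\ell_*,x\rangle$ is positive on the unit sphere of $X$, and so it is at least $\alpha|Px|$ on $\R^n$, for some $\alpha>0$. Now use $u-\ell_*\ge\max_k(a_k-\ell_*)$.
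\end{proof}

Write the convex function $u$ in any way as $\sup\A$. By (1), $u-\ell_*$ depends only on $Px$, so
$$
u(x)=u(Px)+\langle v,x\rangle,\qquad v=\nabla\ell_*-P\nabla\ell_*\in X^\perp .
$$
By (2), $u|_X$ is essentially coercive. This proves existence, with the subspace given by \eqref{Xu}. For any representation as in the theorem, $t\mapsto u(tz)$ is affine if and only if $z\in X_u^\perp$. Thus $u$ determines $X_u$, and then also $c=u|_{X_u}$ and $v$. \qed

\section{Proof of Theorem \ref{formula}}

We need a standard fact about suprema, in the spirit of Danskin's theorem \cite{D}.

\begin{lemma}\label{corner}
Let $\A$ be a nonempty family of affine functions with finite supremum $u$.
\begin{enumerate}
\item If $a_i\in\A$, $x_i\to x$ and $u(x_i)-a_i(x_i)\to0$, then a subsequence of $(a_i)$ converges to some $a\le u$ with $a(x)=u(x)$.
\item If $u$ is not differentiable at $x$, there are distinct $a,b\in\overline\A$ with $a(x)=b(x)=u(x)$.
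\end{enumerate}
\end{lemma}

\begin{proof}
(1) The values $a_i(x_i)$ tend to $u(x)$, and $|\nabla a_i|\le\max_{|e|\le1}u(x_i+e)-a_i(x_i)$ is bounded.

(2) Let $p\ne q$ be subgradients at $x$, and put $x_i=x+(p-q)/i$. Choose $a_i\in\A$ with $a_i(x_i)\ge u(x_i)-i^{-2}$. Since $a_i(x)\le u(x)$,
$$
\langle\nabla a_i,p-q\rangle\ge i\,\big(u(x_i)-u(x)\big)-1/i\ge\langle p,p-q\rangle-1/i.
$$
By (1) there is $a\in\overline\A$ with $a(x)=u(x)$ and $\langle\nabla a,p-q\rangle\ge\langle p,p-q\rangle$. Exchanging $p$ and $q$ gives $b\in\overline\A$ with $b(x)=u(x)$ and $\langle\nabla b,p-q\rangle\le\langle q,p-q\rangle$. These inequalities force $a\ne b$.
\end{proof}

\subsection{First properties of $F$}
The set $\M$ is closed and convex. On $\M$ the function $g$ is finite, nonnegative, concave and upper semicontinuous, while $s$ is continuous and takes values in $[1,2]$. Also, $s$ is strictly concave, because distinct affine functions differ almost everywhere. For $\sigma\ge0$ and $\tau>0$ put
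$$
H(\sigma,\tau)=\frac{\sigma\tau}{\sigma+\tau}=\min_{0\le\lambda\le1}\big\{\lambda^2\sigma+(1-\lambda)^2\tau\big\}.
$$
This function is continuous, concave and nondecreasing in each variable, and it is strictly increasing in $\tau$ when $\sigma>0$. Therefore $\theta:=H(g,s)$ is upper semicontinuous on $\M$, and $0\le\theta\le\min\{g,2\}$. It follows that $F=\sup_{\ell\in\M}\{\ell+\theta(\ell)\}$ is convex, with
$$
h\le F\le h+2\ \text{ on }\R^n,\qquad F=h\ \text{ on }E.
$$
In particular the affine minorants of $F$ and those of $h$ have the same set of gradients, so $X_F=X_h$ by \eqref{Xu}. If $p$ belongs to this set, then letting $t\to+\infty$ in $h(tz)\le h(0)+t\sup_{a\in\A}\langle\nabla a,z\rangle$ gives $\langle p,z\rangle\le\sup_{a\in\A}\langle\nabla a,z\rangle$ for every $z$. Thus $p$ is in the closed convex hull of $\{\nabla a:a\in\A\}$. It only remains to prove that $F$ is differentiable.

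\subsection{If $h$ is not differentiable at $x$, then $F(x)>h(x)$}\label{lift}
Take $a\ne b$ as in Lemma \ref{corner}(2) and put $\ell=(a+b)/2$, so that $\ell\in\M$ and $\ell(x)=h(x)$. We tilt $\ell$ towards the function $\ell_*\in\M$ of Lemma \ref{coercive}. Let $R=h(x)-\ell_*(x)+1$, and choose $N$ such that $(h-\ell_*)(y)\ge R$ whenever $|Py|>N$. By \eqref{S} there is $\delta>0$ such that $(h-\ell)(y)\ge\delta$ for the points $y\in E$ with $|Py|\le N$. For small $t>0$, the function $\ell_t=(1-t)\ell+t\ell_*\in\M$ therefore satisfies
$$
g(\ell_t)\ge\min\{(1-t)\delta,\,tR\}=tR.
$$
Since $s\geq1$, we conclude that, for small $t>0$,
$$
F(x)\ge\ell_t(x)+H(tR,1)=h(x)-t(R-1)+\frac{tR}{1+tR}>h(x).
$$

\subsection{$F$ is differentiable everywhere}
Suppose that $F$ is not differentiable at $x$. By Lemma \ref{corner}(2), two distinct limits of functions $\ell+\theta(\ell)$ take the value $F(x)$ at $x$. As $\theta$ is bounded and upper semicontinuous, these limits have the form $\ell_k+t_k$, with $\ell_k\in\M$ and $t_k\le\theta(\ell_k)$, $k=1,2$. The definition of $F(x)$ rules out $t_k<\theta(\ell_k)$. Hence $\ell_1\ne\ell_2$ and
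$$
\ell_1(x)+\theta(\ell_1)=\ell_2(x)+\theta(\ell_2)=F(x).
$$
Put $\ell=\frac12(\ell_1+\ell_2)$, $\sigma=\frac12(g(\ell_1)+g(\ell_2))$ and $\tau=\frac12(s(\ell_1)+s(\ell_2))$. Then $g(\ell)\ge\sigma$ and $s(\ell)>\tau$. If $\sigma>0$, we get
$$
\theta(\ell)\ge H(\sigma,s(\ell))>H(\sigma,\tau)\ge\tfrac12\big(\theta(\ell_1)+\theta(\ell_2)\big),
$$
that is, $\ell(x)+\theta(\ell)>F(x)$, which is impossible. So $\sigma=0$, whence $\theta(\ell_k)=0$ and
$$
h(x)\le F(x)=\ell_k(x)\le h(x),\qquad k=1,2.
$$
Thus $h$ has two distinct supporting affine functions at $x$, and $F(x)=h(x)$. This contradicts Section \ref{lift}. \qed

\section{Necessity of Theorem \ref{main}}\label{necessity}

Let $F\in C^1(\R^n)$ be a convex extension of the jet with $X_F=X$. For every $z\in\R^n$ we now write $T_z=F(z)+\langle\nabla F(z),\cdot-z\rangle$, so that $F=\sup_zT_z$.

\subsection{Conditions $(i)$, $(ii)$ and $(iii)$}
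Condition $(i)$ is clear. For any $R>0$ we have
$$
T_{y_i}(0)+R|G(y_i)|=\max_{|x|\le R}T_{y_i}(x)\le\max_{|x|\le R}F(x).
$$
Dividing by $|G(y_i)|$ shows that the lower limit of the quotients in $(ii)$ is at least $R$, which proves $(ii)$. By \eqref{Xu}, the vectors $\nabla F(x)-\nabla F(z)$, $x,z\in\R^n$, span $X$, which proves $(iii)$.

\subsection{Condition $(v)$}\label{nec-v}
We check it for sequences in all of $\R^n$. Suppose that $(Px_i)$ is bounded and $(F-T_{z_i})(x_i)\to0$. By Lemma \ref{coercive}(1), we have $(F-T_{z_i})(Px_i)\to0$ and $\nabla F(x_i)=\nabla F(Px_i)$. By Lemma \ref{corner}(1), every subsequence has a further subsequence along which $Px_i$ tends to a point $x$ and $T_{z_i}$ tends to an affine function supporting $F$ at $x$. That function must be $T_x$, so both $\nabla F(z_i)$ and $\nabla F(x_i)$ tend to $\nabla F(x)$ along this subsequence. Hence $\nabla F(x_i)-\nabla F(z_i)\to0$.

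\subsection{Condition $(iv)$}\label{nec-iv}
Fix $y_0\in E$. The vectors $\nabla F(p)-G(y_0)$ span $X$, so we can choose $p_1,\dots,p_r$ for which their classes form a basis of $X/Y$. Put $b_j=T_{p_j}$, that is, $\beta_j=F(p_j)$ and $w_j=\nabla F(p_j)$. Then (a) holds. The $w_j$ are distinct and lie at a positive distance from $G(y_0)+Y$, a set which contains $\nabla F(\overline E)$. In particular $p_j\notin\overline E$.

Each of (b), (c), (d) asks for a positive lower bound for $F(x)-T_z(x)\geq0$ on a set of pairs $(x,z)$. On that set $Px$ is bounded, one of the two points is $p_j$, and the other is either a different $p_k$ or a point of $E$. So $|\nabla F(x)-\nabla F(z)|$ is bounded away from zero there, and the lower bound follows from Section \ref{nec-v}. \qed

\section{Sufficiency of Theorem \ref{main}}\label{sufficiency}

Of condition $(iv)$ we will use only the existence of affine functions $b_j$ satisfying (a) and (d). We apply Theorem \ref{formula} to
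$$
\A=\{T_y:y\in E\}\cup\{b_1,\dots,b_r\},\qquad h=\sup\A,
$$
where there are no $b_j$ if $X=Y$.

By $(i)$ and (d), $h=f$ on $E$. The function $h$ is finite everywhere. Indeed, suppose that $T_{y_i}(x)\to+\infty$ for some $x$. Since $T_{y_i}(y_0)\le f(y_0)$ for a fixed $y_0\in E$, we must have $|G(y_i)|\to\infty$. But then $(ii)$ gives $T_{y_i}(x)\le T_{y_i}(0)+|G(y_i)||x|\to-\infty$, a contradiction. By \eqref{Xu} and (a), $X_h=X$.

To verify \eqref{S}, let $a,b\in\overline\A$ and $y_i\in E$ be such that $(Py_i)$ is bounded and $\big(h-\frac{a+b}2\big)(y_i)\to0$. We must show that $a=b$. Since $a,b\le h$, both $(f-a)(y_i)$ and $(f-b)(y_i)$ tend to zero. By (d), $a$ is none of the $b_j$, so $a=\lim_iT_{z_i}$ for some $z_i\in E$. By Lemma \ref{coercive}(1),
$$
(f-T_{z_i})(y_i)=(f-a)(y_i)+(a-T_{z_i})(Py_i)\to0.
$$
As $G(z_i)\to\nabla a$, condition $(v)$ gives $G(y_i)\to\nabla a$. In the same way $G(y_i)\to\nabla b$. So $a-b$ is constant, and the constant is zero because $(a-b)(y_i)\to0$.

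Theorem \ref{formula} now provides a convex $F\in C^1(\R^n)$ with $F=f$ on $E$ and $X_F=X$. For $y\in E$ we have $T_y\le h\le F$, with equality at $y$, and so $\nabla F(y)=G(y)$. \qed

\section{Necessity of Theorem \ref{lipschitz}}

Let $F$ be as in Section \ref{necessity}, with $\Lambda=\lip(F)<\infty$. Then $L\le\Lambda$, and only $(iv')$ has to be proved. Take $y_0$ and $p_j$ as in Section \ref{nec-iv}, and write the component of $\nabla F(p_j)-G(y_0)$ orthogonal to $Y$ as $\mu_je_j$, with $\mu_j>0$ and $|e_j|=1$. The $e_j$ are linearly independent vectors of $X\cap Y^\perp$. For $x\in\overline E$, the component of $\nabla F(x)-\nabla F(p_j)$ orthogonal to $Y$ is $-\mu_je_j$, so by convexity
$$
0\le\langle\nabla F(x)-\nabla F(p_j),x-p_j\rangle\le2\Lambda|P_Y(x-p_j)|-\mu_j\langle e_j,x-p_j\rangle.
$$
Choose $\varepsilon\in(0,1)$ with $2\Lambda\varepsilon\le\min_j\mu_j$, and put $q_j=p_j+e_j$. Then $\varepsilon\langle e_j,x-q_j\rangle\le|P_Y(x-q_j)|-\varepsilon$ for every $x\in\overline E$, so $\overline E\cap V_j=\emptyset$. \qed

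\section{Sufficiency of Theorem \ref{lipschitz}. The sharp constant}

Condition $(ii)$ is vacuous because $G$ is bounded. If $X=Y$, the extension of Section \ref{sufficiency} has its gradient in the closed convex hull of $G(E)$, so $\lip(F)=L$.

Assume that $X\ne Y$. As in Section \ref{sufficiency}, $\sup_{y\in E}T_y$ is finite and equals $f$ on $E$. Lemma \ref{coercive}, applied to $\{T_y:y\in E\}$, gives $\ell_*$, $\alpha$ and $\beta$ with $f(x)-\ell_*(x)\ge\alpha|P_Yx|-\beta$ for $x\in E$. For $0<\delta\le\alpha\varepsilon$ define
$$
b_j(x)=\ell_*(x)+\delta\langle e_j,x-q_j\rangle-\alpha|q_j|-\beta-1,\qquad 1\le j\le r.
$$
A point $x\in E$ lies outside $V_j$, so $\delta\langle e_j,x-q_j\rangle\le\alpha|P_Y(x-q_j)|\le\alpha|P_Yx|+\alpha|q_j|$. Thus $b_j\le f-1$ on $E$, which gives (d). Condition (a) holds because $\nabla b_j=\nabla\ell_*+\delta e_j$, where $\nabla\ell_*$ is a mean of elements of $G(E)$ and the $e_j$ form a basis of $X\cap Y^\perp$. Section \ref{sufficiency} and the last assertion of Theorem \ref{formula} therefore yield a convex $C^1$ extension $F$ with $X_F=X$ and
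$$
L\le\lip(F)\le\max\{L,\ |\nabla\ell_*|+\delta\}.
$$
If $G$ is nonconstant, $\nabla\ell_*$ is the mean of at least two distinct points of the closed Euclidean ball of radius $L$ about the origin. Then $|\nabla\ell_*|<L$, and a small $\delta$ gives $\lip(F)=L$. If $G$ is constant, then $|\nabla\ell_*|=L$, and we take $\delta\le\eta$. \qed

\end{document}
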